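\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\def\Spec{\operatorname{Spec}}
\def\art{\operatorname{art}}
\def\div{\operatorname{div}}
\def\fil{\mathrm{fil}}
\def\reg{\mathrm{reg}}
\def\sing{\mathrm{sing}}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cZ{\mathcal Z}
\def\bZ{\mathbb Z}
\def\bP{\mathbb P}
\def\bK{\mathbb K}
\def\fb{\mathfrak b}
\def\fm{\mathfrak m}
\def\qz{\mathbb Q/\mathbb Z}
\def\da{\partial^{[\alpha]}}

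\begin{document}

\title[Lefschetz theorem with modulus for normal varieties]
{Lefschetz theorem for the abelian fundamental group with modulus of a normal variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lefschetz isomorphism of Kerz and Saito for abelian fundamental groups with modulus is extended to every normal projective variety and every modulus. On a smooth variety, any smooth hypersurface of large degree will do, transversal to the boundary or not. On a singular variety, the hypersurface is chosen through a fixed subscheme of dimension at most one, and this bound on the dimension is optimal.
\end{abstract}

\maketitle

\section{Statement of main results}

A smooth projective variety of dimension at least three has the same fundamental group as its hypersurface sections \cite{SGA2}. For an open variety in characteristic $p>0$, such a statement requires a bound on the ramification at infinity. Kerz and Saito \cite{KS} proved it for the abelian fundamental group with modulus under three geometric assumptions: the compactification is smooth, the boundary has simple normal crossings, and the hypersurface is transversal to the boundary. The group itself is defined for any normal compactification. In this note we remove all three assumptions, without using resolution of singularities.

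Let $k$ be a perfect field of characteristic $p>0$. Varieties are geometrically integral. Let $X$ be a projective variety of dimension $d$ with hyperplane section $H$. Let $C\subset X$ be the support of an effective Cartier divisor, put $U=X\setminus C$, and let $D$ be an effective Cartier divisor supported in $C$. For an integral curve $Z\subset U$ let $\phi_Z:Z^N\to X$ be the normalization of its closure. A character $\chi\in H^1(U):=H^1(U,\qz)$ is \emph{bounded by $D$ on $Z$} if its Artin conductors satisfy
\[
\sum_{z\in Z^N}\art_z(\chi|_Z)\,[z]\le \phi_Z^*D .
\]
The characters bounded by $D$ on every curve form a group $\fil_DH^1(U)$, whose Pontryagin dual is $\pi_1^{ab}(X,D)$. A subvariety $Y\not\subset C$, with $E=D|_Y$, gives a map
\[
\iota_{Y/X}:\pi_1^{ab}(Y,E)\to\pi_1^{ab}(X,D).
\]
A hypersurface section of degree $e$ is a member of $|eH|$. ``General'' refers to a dense open subscheme of the linear system in question.

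\begin{theo}\label{main}
Let $X$ be normal and $d\ge3$.
\begin{itemize}
\item[(1)] There is a closed subscheme $\Sigma\subset X$ of dimension $\le1$ with the following property. For $e\gg0$, a general hypersurface section $Y\supset\Sigma$ of degree $e$ is a variety and $\iota_{Y/X}$ is an isomorphism. If $U$ has at most isolated singularities, $\Sigma$ can be taken finite.
\item[(2)] If $k$ is finite, there are hypersurface sections $Y$ defined over $k$, of arbitrarily large degree, for which $\iota_{Y/X}$ is an isomorphism.
\item[(3)] If $X$ is smooth, $\iota_{Y/X}$ is an isomorphism for every smooth $Y\not\subset C$ of large degree. For $X=\bP^d$ it suffices that $\deg Y\ge(m+1)(\deg D+1)$, where $m$ is the largest multiplicity of a component of $D$.
\end{itemize}
\end{theo}

For surjectivity a simple positivity condition is enough.

\begin{theo}\label{surj}
Let $X$ be normal and $d\ge2$. Let $Y\not\subset C$ be a hypersurface section which is regular in codimension one. If $Y-D$ is ample, then $\iota_{Y/X}$ is surjective.
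\end{theo}

Section~\ref{sec.ex} shows that $\Sigma$ cannot always be taken empty, even for smooth $U$, and that it cannot always be taken finite for singular $U$. It also shows that ``ample'' cannot be weakened to ``nef'' in Theorem~\ref{surj}. The numerical bound in Theorem~\ref{main}(3) is not claimed to be optimal. For a transversal section of a normal crossing pair on $\bP^d$, the condition of \cite{KS} allows smaller degrees.

\begin{coro}
If $U$ is smooth and $d\ge2$, there is a normal projective surface $X_2$ with a finite map to $X$ inducing $\pi_1^{ab}(X_2,D|_{X_2})\cong\pi_1^{ab}(X,D)$.
\end{coro}
\begin{proof}
If $U$ is Cohen--Macaulay with isolated singularities, then so is $Y\cap U$ for the sections $Y$ constructed in Section~\ref{sec.proof}. In particular $Y\cap U$ is normal, and normalizing $Y$ does not change $\pi_1^{ab}(Y,E)$. Now use induction on $d$.
\end{proof}

The closest earlier result for singular $X$ is due to Esnault and Srinivas \cite{ES}. For smooth $U$ they find a curve which preserves the monodromy of all rank one sheaves of bounded ramification, which is a surjectivity statement. Hu and Teyssier \cite{HT} treat monodromy in bounded higher rank, with finite coefficients and several hyperplanes. The isomorphism theorem of \cite{KS} has been extended to higher cohomology \cite{KM} and to mixed characteristic \cite{Oo}, both times for normal crossing pairs. Without modulus, see \cite{GhK} for the regular locus of a normal variety under further hypotheses, and \cite{BKP} for the failure of injectivity on normal varieties.

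We follow Grothendieck's formal method, as Esnault and Kindler \cite{EK} do in the tame case. A wildly ramified covering of $Y$ is extended to the formal neighbourhood of $Y$ in a dilatation of $X$, where $Y$ is still ample. It is then algebraized, and its conductor is estimated with differential operators. This gives a Lefschetz theorem for conductors measured along divisors (Section~\ref{sec.div}). In Section~\ref{sec.proof} we pass to conductors measured on curves by showing that finitely many curves suffice.

\section{Review of ramification theory}\label{sec.ram}

In this section and the next, $k$ is algebraically closed. The results of this section are known in other language. See \cite{AS,Sa,Ya} for Proposition~\ref{taylor}, and \cite{KS,GK} for Lemma~\ref{curves}. We prove them in the form we need.

Let $A$ be the local ring of a smooth variety at a point of codimension one, with fraction field $K$, valuation $v$ and prime element $t$. Over the henselization, the $p$-primary part of $\chi\in H^1(K)$ is represented modulo $1-F$ by a Witt vector $a=(a_{s-1},\dots,a_0)$. Write $a\in\fil^{\log}_m$ if $p^iv(a_i)\ge-m$ for all $i$. For $m\ge1$, write $a\in\fil_m$ if moreover equality occurs only when $p\mid v(a_i)$.

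The Swan conductor of $\chi$ is the least $m$ for which there is a representative in $\fil_m^{\log}$. Matsuda's conductor $\art(\chi)$ \cite{Ma} is $0$ for unramified $\chi$. Otherwise it is the least $m$ for which there is a representative in $\fil_m$. We use the injectivity of Kato's refined Swan conductor \cite{Ka}: if $a\in\fil^{\log}_n$ represents a character of Swan conductor $n\ge1$, then
\begin{equation}\label{kato}
t^n\sum_i a_i^{p^i-1}da_i\ne0\quad\text{in }\Omega^1_A(\log)\otimes A/t .
\end{equation}

Let $L$ be a finite \'etale $K$-algebra and $B$ the integral closure of $A$ in $L$. Let $\bK$ be a completed algebraic closure of $K$. For $b\in L$ let $v(b)$ be the minimum of its valuations under the $K$-homomorphisms $L\to\bK$. Choose \emph{coordinates} $x_i\in A$, that is, elements whose differentials form a basis of $\Omega^1_A$. The substitution $x\mapsto x+\xi$ extends uniquely to the Taylor homomorphism
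\[
\tau:L\to L[[\xi]],\qquad \tau(b)=\sum_\alpha\da(b)\,\xi^\alpha .
\]
The $\da$ with $|\alpha|\le n$ form a basis of the differential operators of order $\le n$ on $A$. So the following notion does not depend on the coordinates.

\begin{defi}
For rational $r\ge0$, we call $L$ \emph{$r$-bounded} if $v(\da b)\ge-r|\alpha|$ for all $b\in B$ and all $\alpha$.
\end{defi}

Let $R_r\subset\bK[[\xi]]$ be the ring of series $\sum c_\alpha\xi^\alpha$ with $\inf(v(c_\alpha)+r|\alpha|)>-\infty$. This infimum is a valuation on $R_r$, and it is $\ge0$ on $\tau(A)$. If $r\ge1$, then $\tau(K)\subset R_r$. Since $B$ is integral over $A$, we obtain for $r\ge1$:
\begin{equation}\label{gen}
\parbox{0.85\textwidth}{$L$ is $r$-bounded as soon as $v(\da b)+r|\alpha|$ is bounded below for each $b$ in a set of generators of the $K$-algebra $L$.}
\end{equation}

\begin{prop}\label{taylor}
Let $L$ be a $\bZ/N$-torsor representing $\chi\in H^1(K)$. Then $L$ is $r$-bounded if and only if $\art(\chi)\le r$.
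\end{prop}
\begin{proof}
We pass to the strict henselization and take $x_1=t$. The unramified case is clear. A tame extension $K(t^{1/e})$ with $e>1$ is $1$-bounded by the binomial series. It is not $r$-bounded for $r<1$, because $t+\xi_1$ then has a simple zero in the disc of convergence and is not an $e$-th power in $R_r$.

For $r\ge1$, \eqref{gen} says that $L$ is $r$-bounded if and only if $\tau^*\chi=0$ in $H^1(R_r)$. So we may assume that $\chi$ has $p$-power order and that $m=\art(\chi)\ge2$. Its Swan conductor $n$ is $m-1$ or $m$. Choose a representative $a\in\fil_m\cap\fil_n^{\log}$.

Put $\xi=t^m\xi'$ and, for $a_i\neq0$, write $\tau(a_i)=a_i(1+\eta_i)$. The series $\eta_i\in A[[\xi']]$ has no constant term. It is divisible by $t^{m-1}$, and by $t^m$ if $p\mid v(a_i)$. We have
\[
\tau a-a=\sum_iV^{s-1-i}\big([a_i]([1+\eta_i]-1)\big).
\]
For $0\le j\le i$, the $j$-th component of $[a_i]([1+\eta_i]-1)$ lies in $a_i^{p^j}\eta_i(1+\eta_i\bZ[\eta_i])$. Hence $\tau a-a\in W_s(A[[\xi']])$, and its reduction modulo $t$ is $V^{s-1}(\lambda)$, where $\lambda$ is the reduction of $\sum_ia_i^{p^i}\eta_i$. The vector $\zeta=\sum_{j\ge0}F^j(\tau a-a)$ lies in $W_s(R_m)$ and solves $(1-F)\zeta=\tau a-a$. Thus $L$ is $m$-bounded.

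Suppose that $L$ is $r$-bounded with $1\le r<m$. Then $\zeta\in W_s(R_r)$, so the last component $\sum_j\lambda^{p^j}$ of its reduction is a polynomial in $\xi'$. If $n=m-1$, then $a\notin\fil_{m-1}$. So exactly one $i$ has $p^iv(a_i)=1-m$ and $p\nmid v(a_i)$, and $\lambda$ is a non-zero multiple of $\xi_1'$. If $n=m$, the form \eqref{kato} has no $d\log t$ term. Its other coefficients are those of $\lambda|_{\xi'_1=0}$, which is therefore a non-zero linear form. In neither case is $\sum_j\lambda^{p^j}$ a polynomial.
\end{proof}

Now let $X$ be a variety which is regular in codimension one, and let $D$ be an effective Cartier divisor. Put
\[
M(X,D)=\{\chi\in H^1(k(X))\mid \art_\Gamma(\chi)\le v_\Gamma(D)\text{ for all prime divisors }\Gamma\}.
\]
By purity, these characters are \'etale on $X_\reg\setminus D$.

\begin{lem}\label{curves}\mbox{}
\begin{itemize}
\item[(1)] Let $f:T\to X_\reg$ be a morphism from a smooth variety with $f(T)\not\subset D$. Then $f^*M(X,D)\subset M(T,f^*D)$.
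\item[(2)] In the setting of Section 1, $\fil_DH^1(U)$ maps to $M(X,D)$. If $X$ is smooth, the two groups are equal.
\end{itemize}
\end{lem}
\begin{proof}
(1) Consider a point of codimension one of $T$, with valuation $v$. Let $S$ be the local ring of $X$ at its image, with coordinates $x$ and an equation $t$ of $D$. We may assume $v(f^*t)\ge1$. Let $S'$ be the normalization of $S$ in the extension defined by $\chi$. The operators $t^{|\alpha|}\da$ preserve $S'$, since they do so in codimension one. For $b\in S'$ the chain rule reads
\[
\tau(f^*b)=\sum_\alpha f^*(\da b)\,\big(\tau(f^*x)-f^*x\big)^\alpha .
\]
So the coefficients of degree $n$ have valuation $\ge-n\,v(f^*t)$. Apply \eqref{gen} and Proposition~\ref{taylor}.

(2) Choose coordinates with $x_1=t$ at a prime divisor $\Gamma$, and put $m=v_\Gamma(D)$. For $c\in k^d$ with $c_1\ne0$, put $\partial_c^{[n]}=\sum_{|\alpha|=n}c^\alpha\da$. This operator commutes with restriction to the preimages of the lines of direction $c$. Let $b\in B$. By hypothesis, $t^{mn}\partial_c^{[n]}b$ is integral on such a curve at a general point of $\Gamma$. So its characteristic polynomial has no pole along $\Gamma$, and it lies in $B$. Varying $c$ shows that $L$ is $m$-bounded. The last assertion follows from (1).
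\end{proof}

Part (1), applied to maps of curves, also shows that $\fil_DH^1(U)$ is functorial under pullback.

\section{The divisorial Lefschetz theorem}\label{sec.div}

Let $X$ be normal and projective of dimension $d\ge2$. We shall use Grothendieck's connectedness theorem \cite[XIII, 2.1, 2.3]{SGA2}. It says that an ample divisor on a projective variety of dimension $d$ stays connected after removing a closed subset of dimension $<d-2$. The same holds for a principal divisor in the spectrum of a complete local domain of dimension $d$.

In this section $Y$ is an ample effective Cartier divisor which is regular in codimension one. By the connectedness theorem it is integral. Note that $Y_\reg\subset X_\reg$.

\begin{defi}\label{bdd}
Let $\fb\subset\cO_X$ be an ideal whose zero set has codimension $\ge2$. We say that the \emph{singularities of $Y$ are bounded by $\fb$} if $Y$ is covered by affine opens $\Spec A$, with $A=P/I$ and $P$ smooth over $k$, on which the following holds: for every $\beta\in\fb A$, multiplication by $\beta$ on $I/I^2$ factors through $d:I/I^2\to\Omega^1_P\otimes A$.
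\end{defi}

Such a $Y$ is smooth outside the zero set of $\fb$. If $Y$ is smooth, one can take $\fb=\cO_X$.

\begin{theo}\label{div}
Let $d\ge3$. Given $X$, $D$ and $\fb$, there is an integer $e_0$ with the following property. If the singularities of $Y$ are bounded by $\fb$ and $Y-e_0H$ is nef, then restriction is an isomorphism $M(X,D)\cong M(Y,E)$.
\end{theo}

Let $G$ be an effective Cartier divisor such that $\cL=\cO_X(Y-G)$ is ample. Then $Y$ is not a component of $G$. On an affine open $\Spec S\subset X$ where $Y$ and $G$ have equations $y$ and $g$, put
\[
R=S[u]/(gu-y)=S[y/g].
\]
These rings glue to a closed subvariety $W$ of the total space of $\cL$. The map $W\to X$ is affine, and it is an isomorphism over $X\setminus G$. We identify $Y$ with the divisor $u=0$ of $W$. The divisor $g=0$ is the total space of $\cL$ over $Y\cap G$.

Put $\mathbf S=\bigoplus_{n\ge0}H^0(X,\cL^n)$. The total space of $\cL$ is the complement of the vertex in the cone $\operatorname{Proj}\mathbf S[u]$. Hence $Y$ is an ample divisor on the closure $\overline W$ of $W$ in this cone. A hat will denote $u$-adic completion.

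\begin{prop}\label{inj}
If $Y-G$ is ample, then $M(X,G)\to M(Y,G|_Y)$ is injective.
\end{prop}
\begin{proof}
Let $L/k(X)$ be the cyclic extension defined by an element of the kernel, and let $N$ be its degree. In the normalization of $\overline W$ in $L$, the preimage of $Y$ has $N$ irreducible components. We show that they are disjoint over every point $z$ of codimension one in $Y$. The connectedness theorem then gives $N=1$.

Let $S'$ and $R'$ be the normalizations of $\cO_{X,z}$ and $\cO_{W,z}$ in $L$. Choose coordinates $x_1,\dots,x_{d-1},y$ at $z$. By Proposition~\ref{taylor}, the operators $g^n\partial_y^{[n]}$ preserve $S'$. So
\[
b\mapsto\sum_n(-y)^n\partial_y^{[n]}b=\sum_n(-u)^n\,g^n\partial_y^{[n]}b
\]
defines a homomorphism $S'/y\to\hat R'$. It lifts the natural map to $R'/u$ and sends $g$ to $g$ times a unit. The \'etale algebra $(S'/y)[1/g]$ splits into $N$ factors. The corresponding idempotents of $\hat R'[1/g]$ lie in $\hat R'$, which is normal by excellence. Their images in $R'/u$ separate the $N$ components.
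\end{proof}

We turn to surjectivity. Assume that $d\ge3$ and that the singularities of $Y$ are bounded by $\fb$. Take
\[
G=D+2\Xi,
\]
where $\Xi$ is an effective Cartier divisor with $\cO_X(-\Xi)\subset\fb$, and assume that $Y-G$ is ample. Locally we write $g=t\beta^2$ accordingly, and $A=S/y$. A $k$-algebra section $\sigma:A\to\hat R$ of $\hat R\to A$ identifies $\hat R$ with $A[[u]]$. Call $\sigma$ \emph{admissible} if $S\to A\to\hat R$ is congruent to the inclusion modulo $tu$. Then $\sigma(t)/t$ is a unit.

\begin{lem}\label{newton}
Locally on $Y$ there is an admissible section $\sigma$ such that $\sigma(g)/g$ is a unit.
\end{lem}
\begin{proof}
We use Newton's method, as in \cite{El}. Write $A=P/I$ as in Definition~\ref{bdd}, and put $w=tu$. Since $y=\beta^2w$, there is a natural map $\sigma_1:A\to\hat R/(\beta^2w)$.

Suppose that $\sigma_n:A\to\hat R/(\beta^2w^n)$ is congruent to $\sigma_1$ modulo $\beta w$. Lift it to $\rho:P\to\hat R$ and put $J=\beta w^n\hat R$. For a lift $\tilde\beta\in P$ of $\beta$, the element $\rho(\tilde\beta)$ is $\beta$ times a unit. So $\rho/\rho(\tilde\beta)$ induces an $A$-linear map $I/I^2\to J/J^2$. By Definition~\ref{bdd}, its product with $\beta$ is the restriction of a derivation $\delta:P\to J/J^2$. This product is $\rho|_I$. Hence $\rho-\delta$ defines a map $\sigma_{2n}:A\to\hat R/(\beta^2w^{2n})$, congruent to $\sigma_n$ modulo $\beta w^n$. The limit is a section congruent to $\sigma_1$ modulo $\beta tu$, and it has the required properties.
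\end{proof}

Let $\psi\in M(Y,E)$ be represented by a $\bZ/N$-torsor $L$ over $k(Y)$. Let $\cB$ be the integral closure of $\cO_Y$ in $L$, with ring of sections $B$ over $\Spec A$. Let $L_j$ be the \'etale lifting of $L$ to $\cO_{W,\eta}/u^j$, where $\eta$ is the generic point of $Y$. An admissible section lifts uniquely to $\sigma:L\to L_j$. This identifies $B\otimes_{A,\sigma}R/u^j=B[u]/u^j$ with a subring of $L_j$.

\begin{lem}\label{glue}
This subring does not depend on $\sigma$.
\end{lem}
\begin{proof}
Let $\sigma'$ be admissible and $b\in B$. It suffices to show that $\sigma'(b)\in B[u]/u^j$. Since $B$ is normal, we may localize at a prime of height one of $A$. There $A$ is regular and has coordinates $x$. Taylor's formula gives
\[
\sigma'(b)=\sum_\alpha\sigma(\da b)\,(\sigma'x-\sigma x)^\alpha .
\]
Now $\sigma'x-\sigma x$ is divisible by $\sigma(t)u$, and $t^{|\alpha|}\da b\in B$ by Proposition~\ref{taylor}.
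\end{proof}

We obtain compatible coherent $\cO_W/u^j$-algebras $\cF_j$ with $\bZ/N$-action.

\begin{lem}\label{alg}
There is a coherent $\cO_W$-algebra $\cB'$ with $\bZ/N$-action and compatible equivariant isomorphisms $\cB'/u^j\cong\cF_j$.
\end{lem}
\begin{proof}
The argument is modelled on \cite[XII]{SGA2}. Put $\mathbf H^i_n=\varprojlim_jH^i(\cF_j\otimes\cL^n)$. All terms of these systems are finite-dimensional, so we have exact sequences
\[
0\to\mathbf H^0_{n-1}\xrightarrow{u}\mathbf H^0_n\to H^0(\cB\otimes\cL^n)\to\mathbf H^1_{n-1}\xrightarrow{u}\mathbf H^1_n\to H^1(\cB\otimes\cL^n).
\]
The scheme $\Spec\cB$ is normal and projective of pure dimension $\ge2$. By Serre vanishing and the lemma of Enriques--Severi--Zariski, $\sum_{i\in\bZ}h^1(\cB\otimes\cL^i)$ is finite. This sum bounds $\dim\mathbf H^1_n$. The maps $\mathbf H^1_{n-1}\to\mathbf H^1_n$ are surjective for large $n$, so they are eventually bijective. Thus $\mathbf H^0_n\to H^0(\cB\otimes\cL^n)$ is surjective for $n\gg0$.

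The graded algebra $\mathbf B=\bigoplus_n\mathbf H_n^0$ vanishes in negative degrees, and $\mathbf B/u$ is finite over $\mathbf S$. So $\mathbf B$ is finite over $\mathbf S[u]$. It is killed by the ideal of $\overline W$, and therefore defines a coherent $\cO_W$-algebra $\cB'$. We have just seen that $\cB'/u\to\cF_1$ is bijective. Since $u$ is a non-zero-divisor on $\mathbf B$, the case of general $j$ follows by induction.
\end{proof}

The stalk $\cB'_\eta$ is a $\bZ/N$-torsor over $\cO_{W,\eta}=\cO_{X,\eta}$. It defines a character $\chi\in H^1(k(X))$ which restricts to $\psi$. We need two local properties of it.

\begin{lem}\label{local}\mbox{}
\begin{itemize}
\item[(1)] The character $\chi$ is unramified along every prime divisor $\Gamma\not\subset G$ of $X$.
\item[(2)] Let $z$ be a point of codimension one in $Y$, and let $\partial$ be a differential operator of order $\le n$ on $\cO_{X,z}$. Then $g^n\partial$ preserves $\cB'_z$.
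\end{itemize}
\end{lem}
\begin{proof}
The ring $A[1/g]$ is smooth, so $B[1/g]$ is \'etale over it by purity. By Lemma~\ref{newton} and faithful flatness, $\cB'_z[1/g]$ is \'etale over $\cO_{W,z}[1/g]$ for every $z\in Y$. This proves (1), because the closure of $\Gamma\setminus G$ in $\overline W$ meets the ample divisor $Y$.

For (2), choose coordinates $(x,y)$ of $X$ at $z$. Then $(x,u)$ are coordinates of $W$. The section with $\sigma(x)=x$ is congruent to the inclusion modulo $y$. So it is admissible, and $\sigma(g)/g$ is a unit. In the coordinates $(x,u)$, the operators $g^{|\alpha|}\partial_x^{[\alpha]}\partial_u^{[j]}$ preserve the completion $B[[u]]$ of $\cB'_z$.

The Taylor substitution $(x,y)\mapsto(x+g\xi,\,y+g\xi_d)$ multiplies $g$ by an element of $1+(\xi,\xi_d)S[[\xi,\xi_d]]$. So it sends $u=y/g$ to an element of $u+(\xi,\xi_d)R[[\xi,\xi_d]]$. By Taylor's formula in $(x,u)$, it maps $B[[u]]$ to $B[[u]][[\xi,\xi_d]]$. Hence $g^n\partial$ preserves $\cB'_z[1/g]\cap B[[u]]=\cB'_z$.
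\end{proof}

To estimate the conductor along a component $\Gamma$ of $G$, fix coordinates $x$ at the generic point of $\Gamma$. There is an ample effective Cartier divisor $\Theta\not\supset\Gamma$, with local equation $\theta$, such that
\begin{equation}\label{theta}
\theta^{a+|\alpha|}\circ\da\circ\theta^{-a}\text{ is a differential operator on }X_\reg\text{ for all $\alpha$ and all }a\ge0 .
\end{equation}
Indeed, the $x_i$ fail to be coordinates at only finitely many prime divisors. Coordinates at such a divisor are separably algebraic over $k(x)$. By the implicit function theorem, their Taylor series in $x$ have positive radius of convergence. So for a suitable ample $\Theta_0\not\supset\Gamma$, all $\theta_0^{|\alpha|}\da$ are regular in codimension one, and hence on $X_\reg$. By the Leibniz rule $\Theta=2\Theta_0$ will do. Note that $\Theta$ does not depend on $Y$.

\begin{lem}\label{estimate}
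Let $\varepsilon\ge0$ be a rational number such that
\[
(G+\Theta)\cdot\Gamma'\cdot H^{d-2}\le\varepsilon\,(Y-G)\cdot\Gamma'\cdot H^{d-2}
\]
for all components $\Gamma'$ of $G$. Then $\art_\Gamma(\chi)\le(1+\varepsilon)v_\Gamma(G)$.
\end{lem}
\begin{proof}
The sections $b$ of $\cB'$ over the affine scheme $W\setminus\Theta$ generate its generic stalk. Fix such a $b$, and choose $a$ such that $\theta^ab$ is locally a section of $\cB'$. With $n=|\alpha|$, put
\[
c=g^n\theta^{a+n}\da b,\qquad \Delta=n(G+\Theta)+a\Theta .
\]
By \eqref{theta} and Lemma~\ref{local}, $c$ is integral at every point of codimension one of $W$. Here we use that such a point either lies outside $G$ or specializes to a point of codimension one of $Y$. So the $i$-th coefficient $\varphi$ of the characteristic polynomial of $c$ is a rational section of $\cO_X(i\Delta)$ with no poles on $W$.

Suppose that $\varphi$ has poles on $X$. They lie in $G$. Let $\kappa>0$ be minimal with $\div(\varphi)+\kappa G\ge0$, and let $\Gamma'$ be a component of $G$ not occurring in this divisor. Choose $j>0$ with $j\kappa\in\bZ$. Let $S$ be the local ring of $X$ at a generic point of $Y\cap\Gamma'$. It is regular. The ring $S[y/g]$ is a hypersurface which is regular in codimension one, so it is normal. Therefore
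\[
\varphi^jg^{j\kappa}\in S\cap g^{j\kappa}S[y/g]=(g,y)^{j\kappa},
\]
where the equality holds because $g,y$ is a regular sequence. So the restriction of $\varphi^jg^{j\kappa}$ to $\Gamma'$ is a non-zero section whose divisor is at least $j\kappa\,Y\cdot\Gamma'$. Taking degrees, we get
\[
\kappa\,(Y-G)\cdot\Gamma'\cdot H^{d-2}\le i\,\Delta\cdot\Gamma'\cdot H^{d-2}.
\]
Hence $\kappa\le i(n\varepsilon+c_0)$, with $c_0\geq0$ independent of $\alpha$.

The Newton polygon now gives $v_\Gamma(c)\ge-(n\varepsilon+c_0)v_\Gamma(G)$. So $v_\Gamma(\da b)+(1+\varepsilon)v_\Gamma(G)|\alpha|$ is bounded below. Conclude by \eqref{gen} and Proposition~\ref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{div}]
Choose effective Cartier divisors $\Xi_1,\Xi_2$ without common component such that $\cO_X(-\Xi_i)\subset\fb$. Put $G_i=D+2\Xi_i$ and $G_{12}=D+2\Xi_1+2\Xi_2$. For $e_0$ large, $Y-D$, $Y-G_i$ and $Y-G_{12}$ are ample. For $e_0$ large we can also apply Lemma~\ref{estimate} to each component $\Gamma$ of each $G_i$ with $\varepsilon\,v_\Gamma(G_i)<1$.

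Injectivity is Proposition~\ref{inj}. Since conductors are integers, any $\psi\in M(Y,E)$ extends to characters $\chi_i\in M(X,G_i)$ for $i=1,2$. Proposition~\ref{inj} for $G_{12}$ gives $\chi_1=\chi_2$. This character lies in $M(X,G_1)\cap M(X,G_2)=M(X,D)$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

Let $X$ be normal. By duality, we must study the map
\begin{equation}\label{dual}
\fil_DH^1(U)\to\fil_EH^1(Y\cap U).
\end{equation}
Conductors on curves do not change under extension to $\bar k$. So the Hochschild--Serre spectral sequence gives a functorial exact sequence
\[
0\to H^1(k)\to\fil_DH^1(U)\to\big(\fil_DH^1(U_{\bar k})\big)^{\operatorname{Gal}(\bar k/k)}\to H^2(k,\qz).
\]
Hence injectivity and bijectivity of \eqref{dual} can be checked over $\bar k$. We assume $k=\bar k$, except when we construct $Y$.

Theorem~\ref{surj} follows from Lemma~\ref{curves}(2) and Proposition~\ref{inj}. Theorem~\ref{main}(3) follows from Lemma~\ref{curves}(2) and Theorem~\ref{div} with $\fb=\cO_X$ and $\Xi_i=0$. On $\bP^d$, take for $\Theta$ a hyperplane and for $x$ affine coordinates on its complement. Then \eqref{theta} holds, because translations extend to $\bP^d$. We can take $\varepsilon=(\deg D+1)/(\deg Y-\deg D)$, and $m\varepsilon<1$ is the stated bound.

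For parts (1) and (2), the main additional ingredient is the following.

\begin{prop}\label{test}
There is a finite set $\cZ$ of curves in $U$ such that every character in $M:=M(X,D)\cap H^1(U)$ which is bounded by $D$ on all $Z\in\cZ$ lies in $\fil_DH^1(U)$.
\end{prop}
\begin{proof}
For a finite set $\cZ$, let $M_\cZ\subset M$ be the subgroup of characters bounded on $\cZ$. We must show that this filtered decreasing family is stationary. A torsion $\ell$-group with finite $\ell$-torsion is artinian. This settles the $\ell$-primary part for each single prime $\ell\ne p$.

To treat almost all $\ell$ at once, take a smooth projective alteration $f:X_1\to X$ such that $f^{-1}(C)$ is a simple normal crossing divisor \cite{dJ}. By noetherian induction, there is an $N$ such that every point of the scheme $X$ has a preimage of residue degree $\le N$. For each component of $f^{-1}(C)$ not lying over $D$, choose a curve transversal to it at a general point. Put the images of these curves in $\cZ$.

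Let $\chi\in M_\cZ$ have $\ell$-power order with $\ell>\max(N,p)$. By Abhyankar's lemma and purity, $f^*\chi$ is \'etale outside $f^{-1}(D)$. Every curve in $U$ lifts to $X_1$ after a covering of degree $\le N<\ell$. So $\chi$ is unramified on it outside $D$. As $\chi$ is tame, it lies in $\fil_DH^1(U)$.

It remains to treat the $p$-primary part $M\{p\}$. Let $q$ be a power of $p$ exceeding all multiplicities of $D$. Multiplication by $p$ sends a character represented in $\fil^{\log}_m$ to one represented in $\fil^{\log}_{\lfloor m/p\rfloor}$. So $qM\{p\}\subset M(X,0)$. Apply Proposition~\ref{inj} to successive general hyperplane sections, which are normal. This embeds $M(X,0)$ into $H^1$ of a smooth projective curve. Hence $qM\{p\}$ is artinian. In view of the exact sequences
\[
0\to M_\cZ[q]\to M_\cZ\{p\}\to qM_\cZ\{p\}\to0,
\]
it suffices to show that the family $M_\cZ[q]$ is stationary.

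\begin{claim}
There are an affine $k$-scheme $T$ of finite type and a finite \'etale covering $V\to U\times T$ such that the cyclic covering defined by any $\chi\in M[q]$ is a fibre $V_s$ with $s\in T(k)$.
\end{claim}

Let $\pi:X'\to X$ be the normalization in the cyclic extension $L$ defined by $\chi$. We use Frobenius and regularity as in \cite{Ke}. For $j\gg0$, Serre vanishing shows that $\pi_*F^j_*\omega_{X'}$ is $(d+1)$-regular. The trace $F^j_*\omega_{X'}\to\omega_{X'}$ is generically surjective. So $(\pi_*\omega_{X'})(d+1)$ is generically generated by global sections.

Fix a non-zero rational $d$-form $\omega_0$ on $X$. Consider a prime divisor of $X'$ over $\Gamma\subset X$. By Proposition~\ref{taylor}, the Jacobian determinant of coordinates of $X'$ with respect to coordinates of $X$ has valuation $\ge-d\,v_\Gamma(D)$. Write the above sections as $b\,\omega_0$. It follows that $L$ is spanned over $k(X)$ by functions $b$ with poles bounded by
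\[
G_0=\div(\omega_0)+dD+(d+1)H .
\]
A general such $b$ is a primitive element. Its minimal polynomial has degree $\le q$, and its $i$-th coefficient lies in $H^0(X,\cO_X(iG_0))$.

The separable polynomials of this shape are parametrized by a scheme of finite type. Normalize $U$ over each geometric generic point of this scheme, spread out, and use noetherian induction. We find finitely many flat families, finite over $U$ times an affine variety, whose fibres are the normalizations of $U$ in all the corresponding algebras. We may assume that in each family either every member or no member is \'etale over $U$. The families of the first kind prove the claim.

Now let $Z\subset U$ be a curve, and let $z\in Z^N$ have prime element $t$. Put $m=\max(1,v_z(\phi_Z^*D))$. A character of $p$-power order with conductor $\le1$ is unramified. So the condition at $z$ is that $V_s|_Z$ be $m$-bounded. Choose generators $b$ of the algebra of $V$ over $k(Z)\otimes\cO(T)$ which are integral over $\cO_{Z^N,z}\otimes\cO(T)$. By \eqref{gen}, the condition says that the characteristic polynomials of all $t^{mn}\partial_t^{[n]}b$, specialized at $s$, have no pole at $z$. This is a closed condition on $s$. Since $T$ is noetherian, finitely many curves suffice.
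\end{proof}

The next two lemmas deal with the singular points of $U$. The first follows from a theorem of Stibitz \cite{St}; we include a short proof.

\begin{lem}\label{branch}
There is a finite set $\cP$ of points of the scheme $U$ which contains the generic points of the branch locus in $U$ of every $\chi\in H^1(U_\reg)$.
\end{lem}
\begin{proof}
Let $U_1\to U$ be a smooth alteration. Let $U_2$ and $U_3$ be its double and triple fibre products, and let $U_2'$ be the normalization of $(U_2)_{\mathrm{red}}$. Let $\cP$ consist of the images of the generic points of $U_2$, of $U_3$, of $U_2'\times_{U_2}U_2'$, and of the finitely many divisors contracted by $U_1\to U$.

Suppose that $x\notin\cP$ is a generic point of the branch locus, and localize at $x$. The covering is \'etale away from $x$. It extends to $U_1$ by purity. The descent isomorphism extends to $U_2'$ by normality. By density, it descends to $U_2$ and satisfies the cocycle condition on $U_3$. \'Etale coverings descend along proper surjections \cite[IX, 4.12]{SGA1}. So the covering is \'etale at $x$, a contradiction.
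\end{proof}

\begin{lem}\label{conn}
Let $Y$ be an effective Cartier divisor on a normal variety $U$, and let $T\subset Y$ be closed of codimension $\ge2$ in $Y$. Suppose that $\chi\in H^1(k(U))$ is \'etale along $Y\setminus T$ and agrees there with some $\psi\in H^1(Y)$. Then $\chi$ is \'etale along $Y$ and $\chi|_Y=\psi$.
\end{lem}
\begin{proof}
Let $O$ be the complete local ring of $U$ at a closed point of $T$. Let $O'$ be a complete local ring above it on the normalized covering. Both are normal domains. By the connectedness theorem, $\Spec(O'/y)\setminus T$ is connected. It is also a split covering of $\Spec(O/y)\setminus T$, since $\psi$ is trivial on $O/y$. So $O'=O$. The connectedness of $\Spec(O/y)\setminus T$ also shows that $H^1(Y)\to H^1(Y\setminus T)$ is injective.
\end{proof}

Finally we need a Bertini theorem in which $\fb$ is independent of the degree. Here $k$ is any perfect field and $d\ge3$.

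\begin{lem}\label{bertini}
Let $\Sigma\subset X$ be reduced and closed of dimension $\le1$, with no component of codimension two contained in $X_\sing$. Let $H'$ be a base point free divisor. There is an ideal $\fb$ whose zero set is contained in the union of $X_\sing\cup\Sigma$ and a finite set, with the following properties. Call $Y\supset\Sigma$ good if it is regular in codimension one and its singularities are bounded by $\fb$.
\begin{itemize}
\item[(1)] For $a\gg0$ and all $e\ge0$, a general member of $|aH+eH'|$ containing $\Sigma$ is good.
\item[(2)] If $k$ is finite, $|aH|$ has a good member over $k$ for infinitely many $a$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $f_1,\dots,f_r$ be global sections generating $\cI_\Sigma(a_0)$. By Fujita's vanishing theorem \cite{Fu}, for $a\gg0$ and all $e\ge0$, every member containing $\Sigma$ has an equation $y=\sum c_if_i$. Here the $c_i$ are sections of the very ample divisor $(a-a_0)H+eH'$.

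Fix a finite covering of $X$ by affine opens $\Spec S$ which trivialize $H$ and $H'$. Write $S=P/I_0$, with $P$ a polynomial ring in $N$ variables, and lift the $f_i$ and $c_i$ to $P$. For $A=S/y=P/I$ we have $I/I^2=(I_0/I_0^2\oplus S)\otimes A$, since $y$ is a non-zero-divisor. With indeterminates $\gamma_i,\gamma_{ij}$, put
\[
J=\Spec S[\gamma_i,\gamma_{ij}],\qquad Q=S[\gamma_i,\gamma_{ij}]\big/\textstyle\sum\gamma_if_i .
\]
Let $\delta:(I_0/I_0^2\oplus S)\otimes Q\to Q^N$ be given by $d$ on the first summand and by $1\mapsto\big(\sum_i\gamma_i\partial_jf_i+\gamma_{ij}f_i\big)_j$ on the second. Then $d:I/I^2\to A^N$ is the pullback of $\delta$ along the jet $(c_i,\partial_jc_i):\Spec S\to J$.

Let $\mathfrak h\subset Q$ be the ideal of elements whose action on the source of $\delta$ factors through $\delta$. Its zero set is the locus where $\delta$ is not split injective. Over $X_\reg\setminus\Sigma$, this locus is the subbundle of $J$ given by the $d+1$ independent conditions $y=0$, $dy|_X=0$. Let $\Lambda\subset J$ be its closure. By the Nullstellensatz, there is an $n_1$, independent of $Y$, with
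\begin{equation}\label{null}
(\cI_\Lambda\cdot\cI_{X_\sing\cup\Sigma})^{n_1}Q\subset\mathfrak h .
\end{equation}
Very ample systems generate $1$-jets, and $\Lambda$ has codimension $d+1$. So for general $c_i$, and general lifts, the jet misses $\Lambda$. Then the singularities of $Y$ are bounded by $\cI_{X_\sing\cup\Sigma}^{n_1}$.

Only finitely many points $\zeta$ of codimension two in $X$ lie in $X_\sing\cup\Sigma$. A general $Y$ avoids those in $X_\sing$ and is regular at those in $\Sigma$. So it is regular in codimension one.

(2) We adapt Poonen's sieve \cite{Po}. Let $k=\mathbb F_q$, and use the standard charts for the homogeneous coordinates $z_\mu$. Take $c_i=\sum_\mu z_\mu b_{i\mu}^p$, where $b=(b_{i\mu})$ consists of $\rho=r(N+1)$ forms of degree $n$. In the chart $z_0=1$ we have $\partial_jc_i=b_{ij}^p$. So the jet is the image of the graph of $b$ under a fixed finite surjection $\Spec S\times\mathbb A^\rho\to J$. The preimage $\Lambda'$ of $\Lambda$ has dimension $<\rho$.

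Choose $b$ at random, with prescribed restriction to a finite subscheme $T$. There is an $n_0$ depending on $T$ with the following property. At a closed point outside $T$ of degree $j$, each $b_{i\mu}$ takes a given value with probability at most $q^{-\min(j,n-n_0)}$. This follows from \cite[Lemma 2.5]{Po} on multiplying by generators of $\cI_T(n_0)$. We deduce two estimates.

First, the graph meets $\Lambda'$ over a point outside $T$ of degree in $(j_0,n-n_0]$ with probability at most
\[
\sum_{j>j_0}\#\Lambda'(\mathbb F_{q^j})\,q^{-j\rho}=O(q^{-j_0}).
\]
The implied constant does not depend on $T$.

Second, it meets $\Lambda'$ over a point of degree $>n-n_0$ with probability tending to $0$ as $n\to\infty$. To see this, impose the $\rho$ equations of the graph one at a time. At each step there are $O(n^\rho)$ components, by B\'ezout. A component having a point of this kind lies in the next hypersurface with probability at most $q^{n_0-n}$. If this never happens, no such point is left after $\rho$ steps, because $\dim\Lambda'<\rho$.

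The second estimate, with $T=\emptyset$, gives a $b^0$ whose graph meets $\Lambda'$ in a finite scheme in every chart. Fix $j_0$ so that the first estimate, summed over the charts, is $<1/2$. For each point $x$ of degree $\le j_0$ choose a chart containing it. For some $n_2$, the pullback of $\cI_\Lambda$ by $b^0$ contains $\fm_x^{n_2}$ at all these points. Prescribe $b\equiv b^0$ modulo $\fm_x^{n_2+1}$ in the chosen charts. By Nakayama's lemma the same inclusion holds for $b$. For large $n$, with probability $\ge1/3$, the graph meets $\Lambda'$ over no other point. Then \eqref{null} bounds the singularities of $Y$ by the fixed ideal $(\cI_{X_\sing\cup\Sigma}\prod_x\fm_x^{n_2})^{n_1}$.

Finally, the condition at a point $\zeta$ as above excludes at most one value in $k(\zeta)$ of a suitable $b_{i\mu}$, once the others are given. Since $\zeta$ is not closed, the condition holds with probability tending to $1$.
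\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
All choices below are made over $\bar k$ and stable under $\operatorname{Gal}(\bar k/k)$.

\smallskip\noindent\emph{Step 1: a modification of $X$.}
Take $\cZ$ and $\cP$ as in Proposition~\ref{test} and Lemma~\ref{branch}. If $d=3$, let $Z_1,\dots,Z_s$ be the one-dimensional components of $U_\sing$, and blow up the closure of their union. If $d\ge4$, put $s=0$.

Next consider the points $z\in Z^N$ over $C$, for all $Z\in\cZ$ meeting $U_\reg$. Blow up their images repeatedly. After finitely many steps the images are smooth points. Indeed, once the branch at $z$ has become smooth, some local function $t$ restricts to a prime element at $z$. From then on the blow-ups are, near $z$, those of N\'eron's desingularization over $k[t]_{(t)}$, and this process terminates \cite[\S4]{Ar}.

Let $\nu:X^+\to X$ be the normalization of the result, and put $U^+=\nu^{-1}(U)$. There is a very ample divisor $H^+=c\,\nu^*H-\Phi$, where $\Phi$ is an effective Cartier divisor whose support is the preimage of the centres.

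\smallskip\noindent\emph{Step 2: the choice of $Y$.}
Let $\Sigma^+\subset X^+$ be the reduced union of the following.
\begin{itemize}
\item For each $x\in\cP$, a closed point over $\overline{\{x\}}\cap U$.
\item If $d\ge4$, the closures of the curves of $\cZ$ contained in $U_\sing$.
\item If $d=3$, the fibre $\nu^{-1}(x_i)$ over a general point $x_i$ of each $Z_i$.
\end{itemize}
These fibres are connected curves with no component in $X^+_\sing$. So Lemma~\ref{bertini} applies to $X^+$, $\Sigma^+$, $H^+$ and $H'=\nu^*H$. Let $Y^+\in|aH^+ +e\,\nu^*H|$ be good. Take $a$ so large that $Y^+\not\subset\Phi\cup\nu^{-1}(C)$ and that Theorem~\ref{div} gives
\begin{equation}\label{plus}
M(X^+,\nu^*D)\cong M(Y^+,\nu^*D|_{Y^+}).
\end{equation}

Then $Y=\nu(Y^+)$ is an integral hypersurface section of degree $ac+e$, with $\nu^*Y=Y^+ +a\Phi$. It contains all curves of $\cZ$ lying in $U_\sing$. For fixed $a$, let $\Sigma\subset X$ be defined by the ideal $\nu_*\cI_{\Sigma^+}(-a\Phi)$. General members $Y^+\supset\Sigma^+$ correspond to general hypersurface sections $Y\supset\Sigma$. We have $\dim\Sigma\le1$. If $U$ has at most isolated singularities, then $\Sigma$ is finite and $Y\cap U$ has at most isolated singularities. It remains to show that \eqref{dual} is bijective whenever $Y^+$ is good. Injectivity follows from \eqref{plus} and Lemma~\ref{curves}(2).

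\smallskip\noindent\emph{Step 3: extension along $Y$.}
Let $\psi\in\fil_EH^1(Y\cap U)$. By Lemma~\ref{curves}(2) and \eqref{plus}, there is a character $\chi\in M(X^+,\nu^*D)\subset M(X,D)$ which restricts generically to $\psi$. It is \'etale on $U^+_\reg$ and agrees with $\nu^*\psi$ on $Y^+_\reg\cap U^+$. By Lemma~\ref{conn}, it is \'etale along $Y^+\cap U^+$ and equals $\nu^*\psi$ there.

We claim that $\chi$ is \'etale along $Y\cap U$ and equals $\psi$ there. If $s=0$, then $U^+=U$ and there is nothing to prove. Otherwise $d=3$. The character $\chi$ is trivial on the fibre $\nu^{-1}(x_i)\subset Y^+$. By proper base change it is trivial over the henselization at $x_i$, so it is \'etale at $x_i$. Hence $\chi$ is \'etale along an open subset $Y^\circ\subset Y\cap U$ which has finite complement and contains the $x_i$.

The torsor $\chi-\psi$ on $Y^\circ$ has a section over $Y'=Y^+\cap\nu^{-1}(Y^\circ)$. The difference of its two pullbacks is a locally constant function on $Y'\times_{Y^\circ}Y'$. This function vanishes on the diagonal, and hence on the connected fibre over each $x_i$. By properness, every component dominating $Z_i$ meets that fibre. So the function vanishes after we remove finitely many more points from $Y^\circ$. The section then descends, and $\chi=\psi$ on $Y^\circ$. A second application of Lemma~\ref{conn} proves the claim.

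\smallskip\noindent\emph{Step 4: conclusion.}
The branch locus of $\chi$ in $U$ is disjoint from $Y$. But the closure in $U$ of every point of $\cP$ meets $Y$. By Lemma~\ref{branch} the branch locus is empty, so $\chi\in M(X,D)\cap H^1(U)$.

Let $Z\in\cZ$. If $Z$ meets $U_\reg$, then $\chi$ is bounded by $D$ on $Z$, by Step 1 and Lemma~\ref{curves}(1) for $X^+$. Otherwise $Z\subset Y$, and $\chi|_Z=\psi|_Z$ is bounded by assumption. By Proposition~\ref{test}, $\chi\in\fil_DH^1(U)$.
\end{proof}

\section{Examples}\label{sec.ex}

Let $k$ be algebraically closed.

\begin{exam}
Let $X=\bP^d$, $C=H$ and $D=pH$. Let $Y$ be smooth of degree $p$ and transversal to $H$, with affine equation $f$. The Artin--Schreier character of $f$ is non-zero, because the leading form of $f$ is not a $p$-th power. It lies in $M(X,D)=\fil_DH^1(U)$, and it vanishes on $Y$. So Theorem~\ref{surj} fails when $Y-D$ is only nef.
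\end{exam}

\begin{exam}
Let $\bZ/p$ act on $\bP^1$ by translation, and on a normal projective surface $V$ with a single fixed point $o$. Put $X=(V\times\bP^1)/(\bZ/p)$. Let $D$ be the fibre at infinity of $X\to\bP^1/(\bZ/p)$, and let $U=X\setminus D$.

The covering $V\times\bP^1\to X$ is \'etale outside one point $x\in D$. So its character $\chi$ lies in $M(X,D)$. On the image $Z$ of $o\times\mathbb A^1$, it has conductor $2$ at infinity, while $\phi_Z^*D$ has multiplicity $1$. Hence $\chi\notin\fil_DH^1(U)$.

Let $Y$ be as in Theorem~\ref{surj}, and suppose that $\chi|_{Y\cap U}\in\fil_EH^1(Y\cap U)$. By Proposition~\ref{inj}, this character is not in the image of \eqref{dual}. So $\iota_{Y/X}$ is not injective. This happens in the following two cases.

(a) Let $V=\bP^1\times\bP^1$ with the diagonal action. Then $U$ is smooth, and the argument applies to every such $Y$ with $x\notin Y$. So $\Sigma$ cannot be empty in Theorem~\ref{main}(1).

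(b) Let $V$ be the projective cone over an ordinary elliptic curve on which $\bZ/p$ acts by translation, with polarization pulled back from the quotient. The action on the blow-up of the vertex $o$ is free. So $\chi$ is unramified on every curve other than $Z$. Since $X$ is singular along $Z$, no $Y$ which is regular in codimension one contains $Z$. The argument therefore applies to every $Y$ as in Theorem~\ref{surj}. So $\Sigma$ cannot be finite, and the hypersurfaces in Theorem~\ref{main}(1) cannot be required to be normal.
\end{exam}

\end{document}
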